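\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
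\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Poles of Hecke eigenforms on Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siegel and Hilbert modular forms of low weight are usually sought as quotients of forms of higher weight, and the hard step is to prove that a given quotient has no poles. We show that the Hecke operators at a single prime decide this question.

On a connected Shimura variety of dimension at least two with $\Q$-simple group, a meromorphic automorphic form is holomorphic if and only if it generates a finite-dimensional Hecke module. For Siegel and Hilbert modular forms modulo $p^m$, the same condition characterizes the forms that are regular on the ordinary locus. We deduce a linear procedure that recovers the forms of any weight from those of higher weight. We also prove a parallel theorem for algebraic cycles, which characterizes the Hasse invariant.
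\end{abstract}

\maketitle

\section*{Introduction and Motivation}

Some of the most interesting automorphic forms have the smallest weights. The paramodular conjecture of Brumer and Kramer \cite{BK14} predicts a map
\[
\left\{\begin{array}{c}\text{abelian surfaces over $\Q$ of conductor $N$}\\ \text{with endomorphism ring $\Z$}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{Siegel eigenforms of weight $2$}\\ \text{and paramodular level $N$}\end{array}\right\},
\]
and forms of this weight, including those with torsion coefficients, are central to the potential modularity theorem of Boxer--Calegari--Gee--Pilloni \cite{BCGP21}. Hilbert modular forms of partial weight one are a second example. The problem of finding all such forms of a given level has four features.

\begin{itemize}
\item[I.] \textbf{Forms of low weight are not cohomological.}

The standard dimension formulas do not apply to them. Neither do the algorithms that work with Betti cohomology or with definite groups.

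\item[II.] \textbf{They are quotients of forms of higher weight.}

If $\varphi$ is a nonzero form of weight $j$, then the space $\M_k$ of forms of weight $k$ lies in $\varphi^{-1}\M_{k+j}$. This is a finite-dimensional space of meromorphic forms, and one can search it for Hecke eigenvectors by linear algebra.

\item[III.] \textbf{In dimension greater than one, holomorphy has been proved case by case.}

Poor and Yuen \cite{PY15} found their candidates for paramodular forms of weight $2$ as quotients. The holomorphy of such candidates has been established by finding equations of integral dependence, or by separate constructions with Borcherds products \cite{GPY20}. Moy and Specter \cite{MS15} found a Hilbert eigenform of partial weight one inside a space of quotients, and verified separately that a power of it is holomorphic.

\item[IV.] \textbf{On modular curves, no verification is needed.}

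Schaeffer \cite{Sch15} proved that a finite-dimensional space of meromorphic forms on $X_1(N)$ that is stable under $T_\ell$ has no poles in characteristic $0$, and only supersingular poles in characteristic $p$. The proof rests on the classification of ordinary isogeny graphs of elliptic curves as trees and volcanoes.
\end{itemize}

One is led to ask whether a meromorphic Hecke eigenform on a Shimura variety of higher dimension can have a pole at all. To our knowledge this question has been open, even for Hilbert modular surfaces and Siegel threefolds over $\C$. The poles are now divisors, with monodromy and Hecke symmetries of their own, and their Hecke translates do cancel. For instance, the relations of Heim and Murase \cite{HM15} give nonzero divisors that are annihilated by nonzero Hecke operators.

This article answers the question over $\C$ for every $\Q$-simple group, and modulo $p^m$ for Siegel and Hilbert modular varieties. There is no restriction on the weight.

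The proof uses an observation from \cite{Sch15}: a point with exactly one Hecke neighbor among the poles is itself a pole. We produce such a point in a Bruhat--Tits building. The monodromy of a polar divisor gives a convex function on the building that is bounded above on the poles, and we follow its direction of steepest ascent. This use of convexity is close to Kempf's theory of instability \cite{Kem78}. Playing monodromy against Hecke symmetry is familiar from the work of Chai \cite{Cha05} and Edixhoven--Yafaev \cite{EY03}.

\subsection*{Outline}

Section \ref{S1} fixes the setting and states the results. Section \ref{S2} contains the argument on buildings and the proofs of Theorems \ref{ThmForms} and \ref{ThmCycles}. In Section \ref{S3} we prove Theorem \ref{ThmDivision} and describe the resulting procedure for computing forms of low weight. Section \ref{S4} treats multiplicative eigenforms.

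\section{Hecke finiteness and main results}\label{S1}

\subsection{The setting}\label{S1-setting}

We work with a smooth connected scheme $X$ over a ring $R$ in one of three situations.

\begin{itemize}
\item[(C)] $R=\C$. The group $G$ is semisimple, simply connected and almost simple over $\Q$, and its symmetric space $\cD$ is a Hermitian domain of dimension at least $2$. We put $X=\Gamma\backslash\cD$ for a neat congruence subgroup $\Gamma\subset G(\Q)$.

\item[(S)] $R=W(\bar\F_p)/p^m$ with $m\ge1$, and $G=\Sp_{2g}$ with $g\ge2$. The scheme $X$ classifies principally polarized abelian schemes of dimension $g$ with symplectic level $n$ structure, where $n\ge3$ and $p\nmid n$.

\item[(H)] $R=W(\bar\F_p)/p^m$ with $m\ge 1$, and $G=\Res_{F/\Q}\SL_2$, where $F\ne\Q$ is totally real and unramified at $p$. The scheme $X$ classifies Hilbert--Blumenthal abelian schemes with a polarization by a fixed module and a level $n$ structure of fixed Weil pairing, where $n\ge3$ and $p\nmid n$.
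\end{itemize}

Let $k$ be the residue field of $R$. By a \emph{point} of $X$ we mean a scheme-theoretic point, that is, the generic point of an irreducible subvariety of $X_k$. In cases (S) and (H), the non-ordinary locus $Z\subset X_k$ is the zero set of the Hasse invariant $\Ha$.

Let $h_G$ be the Coxeter number of an absolutely simple factor of $G$. Throughout, we fix a prime $\ell$ such that
\begin{equation}\label{ell}
\text{$G$ is split over $\Q_\ell$,\quad the level of $X$ is hyperspecial at $\ell$,\quad $\ell\ge 2h_G-1$,\quad $\ell\ne\mathrm{char}(k)$.}
\end{equation}
There are always infinitely many such primes. In case (S), every $\ell\ge4g-1$ not dividing $np$ qualifies. In case (H), every odd $\ell\nmid np$ that splits completely in $F$ qualifies.

Let $K\subset G(\Q_\ell)$ be the level at $\ell$, and let
\[
\cH=\Z[K\backslash G(\Q_\ell)/K]
\]
be the spherical Hecke algebra. For Siegel and Hilbert forms, $\cH$ acts through the classical local Hecke algebra of the similitude group. A space that is stable under the classical operators above $\ell$ is therefore stable under $\cH$.

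Let $\cV$ be an automorphic vector bundle on $X$. A \emph{meromorphic form} of weight $\cV$ is a section of $\cV$ at the generic point of $X$. We write $\M(\cV)=H^0(X,\cV)$. By Koecher's principle \cite{BB66,Lan16}, this is the module of holomorphic automorphic forms, and it is finitely generated over $R$.

\begin{remark}\label{RemLevel}
The level may be shrunk away from $\ell p$ without affecting the action of $\cH$ or the presence of poles. So the results below also apply to levels that are not neat, such as paramodular levels.
\end{remark}

\subsection{Hecke finiteness and holomorphy}\label{S1-forms}

Call a meromorphic form $f$ \emph{Hecke-finite} if the $R$-span of $\cH f$ is finitely generated. Eigenvectors of $\cH$ are Hecke-finite.

\begin{theorem}\label{ThmForms}
Let $f$ be a meromorphic form on $X$ of any weight.
\begin{itemize}
\item[a.] In case \textup{(C)}, $f$ is Hecke-finite if and only if it is holomorphic.
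\item[b.] In cases \textup{(S)} and \textup{(H)}, $f$ is Hecke-finite if and only if it is regular on the ordinary locus.
\end{itemize}
\end{theorem}

\subsection{Recovering forms of low weight}\label{S1-division}

Let $\cL$ be an automorphic line bundle, and let $\varphi\in\M(\cL)$ have nonzero restriction to $X_k$. Write $V_\varphi(\cV)$ for the largest $\cH$-stable submodule of $\varphi^{-1}\M(\cV\otimes\cL)$. In case (S), let $\omega$ be the determinant of the Hodge bundle.

\begin{theorem}\label{ThmDivision}
We have $V_\varphi(\cV)=\M(\cV)$ in each of the following situations:
\begin{itemize}
\item[i.] in case \textup{(C)}, always;
\item[ii.] in cases \textup{(S)} and \textup{(H)}, if $\varphi$ vanishes identically on no component of $Z$;
\item[iii.] in case \textup{(S)}, if $\varphi$ is a product of scalar-valued forms of weights less than $p-1$.
\end{itemize}
Moreover, in case \textup{(S)} with $m=1$, if $\Ha^e$ is the largest power of $\Ha$ dividing $\varphi$, then
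\[
V_\varphi(\cV)=\Ha^{-e}\,\M(\cV\otimes\omega^{e(p-1)}).
\]
\end{theorem}

The bound in (iii.) does not involve the level. When $4\mid n$, a single denominator satisfies it in all characteristics prime to $n\ell$ (Example \ref{ExTheta}).

\subsection{Algebraic cycles}\label{S1-cycles}

The algebra $\cH$ also acts on algebraic cycles, taken without any equivalence relation.

\begin{theorem}\label{ThmCycles}
Let $\fz$ be a cycle of positive codimension on $X_k$ with coefficients in a commutative ring $\Lambda$. Suppose that the $\Lambda$-span of $\cH\fz$ is finitely generated. Then $\fz=0$ in case \textup{(C)}, and $\fz$ is supported on $Z$ in cases \textup{(S)} and \textup{(H)}.
\end{theorem}

For effective cycles with integer coefficients, this follows at once from the density of Hecke orbits, which we use as an input. The content of the theorem is that cancellation creates no further examples.

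\section{Proof of the finiteness theorems}\label{S2}

Theorems \ref{ThmForms} and \ref{ThmCycles} both reduce to a statement about finite sets of points of $X$. We make this reduction in Section \ref{S2-polar}. In Section \ref{S2-building} we show that the Hecke stabilizer of a point in such a set must be large, and in Section \ref{S2-stabilizers} we show that it cannot be.

\subsection{Hecke operators and polar sets}\label{S2-polar}

Let $\pr:\tX\to X$ be the limit of the covers obtained by adding level at $\ell$. It is a pro-\'etale Galois cover with group $K$. The right action of $K$ extends to an action of $G(\Q_\ell)$ on $\tX$ and on $\pr^*\cV$.

In case (C), write $\Gamma=G(\Q)\cap K^\ell K$ and $\Delta=G(\Q)\cap K^\ell G(\Q_\ell)$, where $K^\ell$ is the level away from $\ell$. By strong approximation,
\begin{equation}\label{tower}
\tX(\C)=\Delta\backslash\big(\cD\times G(\Q_\ell)\big).
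\end{equation}
In cases (S) and (H), $\tX$ classifies trivializations of the Tate module $T_\ell A$ that respect the given structures, and $G(\Q_\ell)$ acts through $\ell$-power quasi-isogenies that preserve the polarization.

For $a\in G(\Q_\ell)$, the operator $T_a=[KaK]$ acts on meromorphic forms by
\begin{equation}\label{Hecke}
\pr^*(T_af)=\sum_{bK\subset KaK}b^*\pr^*f .
\end{equation}
We regard a cycle as a finitely supported function on the points of $X$. Since Hecke correspondences are \'etale, their action on cycles is
\begin{equation}\label{HeckeCycles}
(T_a\fz)(\pr z)=\sum_{bK\subset KaK}\fz\big(\pr(zb)\big)\qquad(z\in\tX).
\end{equation}

The following notion adapts the polar conditions of \cite{Sch15}.

\begin{definition}
A set $P$ of points of $X$ is \emph{polar} if the following holds for all $z\in\tX$ and $a\in G(\Q_\ell)$: whenever exactly one coset $bK\subset KaK$ satisfies $\pr(zb)\in P$, we have $\pr(z)\in P$.
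\end{definition}

A \emph{pole} of a meromorphic form $f$ is a point $x$ of codimension one such that $f\notin\cV_x$. Each $f$ has finitely many poles. Since $X$ is Cohen--Macaulay, $f$ is regular on every open set that contains none of its poles.

\begin{lemma}\label{LemPolar}
Let $V$ be a finitely generated $\cH$-stable module of meromorphic forms. Then the set of poles of elements of $V$ is finite and polar. Likewise, if $V$ is a finitely generated $\cH$-stable module of cycles, then the set of points that occur in elements of $V$ is finite and polar.
\end{lemma}

\begin{proof}
Finiteness is checked on generators. Let $P$ be the set of poles, and suppose that $b_0K$ is the only coset in $KaK$ with $\pr(zb_0)\in P$. Choose $f\in V$ with a pole at $\pr(zb_0)$. Since $\pr$ is pro-\'etale, the section $b^*\pr^*f$ is regular at $z$ exactly when $f$ is regular at $\pr(zb)$. So exactly one term of \eqref{Hecke} fails to be regular at $z$, and $T_af\in V$ has a pole at $\pr(z)$. For cycles, argue in the same way with \eqref{HeckeCycles}.
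\end{proof}

\subsection{Exposed points in the building}\label{S2-building}

By \eqref{ell}, we may view $G$ as a split simply connected group scheme over $\Z_\ell$ with $K=G(\Z_\ell)$. Let $\fg=\Lie G_{\Q_\ell}$. Fix a split maximal torus $T$ and opposite Borel subgroups $TU$ and $TU^-$. Let $u_\alpha$ be the root homomorphisms.

Choose a Weyl-invariant inner product on $X_*(T)\otimes\R$ that is rational on $X_*(T)$. It makes the Bruhat--Tits building $\cB$ of $G(\Q_\ell)$ a CAT(0) space. Let $o$ be the vertex fixed by $K$. We identify $G(\Q_\ell)/K$ with the orbit of $o$. We identify the apartment of $T$ with $o+X_*(T)\otimes\R$ in such a way that $\nu(\ell)o=o+\nu$ for every cocharacter $\nu$.

\begin{definition}
Let $\Pi\subset G(\Q_\ell)/K$. A point $x\in\Pi$ is \emph{exposed} if there is a $y\in G(\Q_\ell)/K$ outside $\Pi$ such that $\dist(y,x)<\dist(y,x')$ for all $x'\in\Pi-\{x\}$.
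\end{definition}

\begin{proposition}\label{PropExposed}
Let $\Pi\subset G(\Q_\ell)/K$ be nonempty. Suppose that for some $d$ there is a vector $w\in\bigwedge^d\fg$, not fixed by $G$, such that the set $\{a^{-1}w: aK\in\Pi\}$ is bounded. Then $\Pi$ has an exposed point.
\end{proposition}

After applying a $G$-equivariant projection, we may assume that $w$ is a nonzero vector in a nontrivial irreducible subrepresentation $W\subset\bigwedge^d\fg$. Let $\lambda\ne0$ be the highest weight of $W$, and fix a highest weight vector $v_\lambda$. For $v\in W$, let $c_v\in\Q_\ell[G]$ be the function whose value at $a$ is the coefficient of $v_\lambda$ in the weight decomposition of $av$. The map $v\mapsto c_v$ is injective and equivariant for right translation. Hence
\[
L=\{v\in W: c_v\in\Z_\ell[G]\}
\]
is a lattice that is stable under the group scheme $G$. In particular, $L$ is the sum of its weight spaces, and $u_\alpha(t)$ acts as $\sum_it^iE_{\alpha,i}$, where $E_{\alpha,i}$ preserves $L$ and shifts weights by $i\alpha$. Let $\|\cdot\|$ be the norm on $W$ with unit ball $L$ and nonzero values in $\ell^\Z$.

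\begin{lemma}\label{LemGeneric}
If $\|v\|=1$, then there is a $u\in K$ such that the $\lambda$-component of $uv$ has norm $1$.
\end{lemma}

\begin{proof}
Every weight $\chi$ of $W$ is a sum of distinct roots. Given a root $\alpha$, choose a positive system for which $\alpha^\vee$ is dominant, and let $\rho$ be its half sum. Then
\[
\pair{\chi}{\alpha^\vee}\le\pair{2\rho}{\alpha^\vee}\le2h_G-2<\ell .
\]
So $u_\alpha(t)$ acts on $W$ by a polynomial in $t$ of degree less than $\ell$.

Since $v\notin\ell L$, the function $c_v$ is nonzero modulo $\ell$. It satisfies $c_v(u^-tu)=\lambda(t)c_v(u)$ on the cell $U^-TU$, which is dense in $G_{\F_\ell}$. Its restriction to $U$ is therefore nonzero modulo $\ell$. In the coordinates $u=\prod_{\alpha>0}u_\alpha(t_\alpha)$, this restriction is a polynomial of degree less than $\ell$ in each $t_\alpha$, so it does not vanish on $U(\F_\ell)$.

Choose $u\in U(\Z_\ell)$ such that $c_v(u)$ is a unit, and let $v'$ be the $\lambda$-component of $uv$. Then $v'\in L$. Also $v'\notin\ell L$, because $c_{v'}(1)=c_v(u)$.
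\end{proof}

\begin{lemma}\label{LemConvex}
The function $aK\mapsto\log_\ell\|a^{-1}w\|$ extends to a function $N:\cB\to\R$ that is convex and $|\lambda|$-Lipschitz. On the apartment of $T$ it is given by
\begin{equation}\label{Nformula}
N(o+\nu)=\max_\chi\big(\pair{\chi}{\nu}+\log_\ell\|w_\chi\|\big),
\end{equation}
where the $w_\chi$ are the nonzero weight components of $w$.
\end{lemma}

\begin{proof}
For $z=o+\nu$, define a norm on $W$ by $\|v\|_z=\max_\chi\ell^{\pair{\chi}{\nu}}\|v_\chi\|$. This assignment is equivariant for the normalizer of $T$ in $G(\Q_\ell)$. If $\mathrm{ord}_\ell(t)\ge\pair{\alpha}{\nu}$, then $u_\alpha(t)$ preserves $\|\cdot\|_z$, by the expansion of $u_\alpha(t)$ above. These are the two relations by which $\cB$ is glued from translates of one apartment \cite[\S7.4]{BT72}. So the rule $\|v\|_{az}=\|a^{-1}v\|_z$ attaches a well-defined norm to every point of $\cB$. Put $N(z)=\log_\ell\|w\|_z$.

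On every apartment, $N$ is a maximum of affine functions whose slopes are weights of $W$. These have length at most $|\lambda|$. Any two points of $\cB$ lie in a common apartment, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropExposed}]
On $\Pi$, the function $N$ is integer-valued and bounded above, so it attains a maximum. We are free to replace $(\Pi,w)$ by $(a\Pi,aw)$ and to rescale $w$. We may thus assume that
\[
o\in\Pi,\qquad N(o)=0,\qquad \Pi\subset C:=\{z\in\cB:N(z)\le0\}.
\]
By Lemma \ref{LemGeneric}, a further translation by an element of $K$ achieves $\|w_\lambda\|=1$.

Choose a cocharacter $\mu$ that corresponds, under the inner product, to a positive multiple of $\lambda$. Let $y=\mu(\ell)o$. By \eqref{Nformula},
\[
N(y)\ge\pair{\lambda}{\mu}=|\lambda|\,|\mu|>0,
\]
so $y\notin\Pi$. By the Lipschitz bound, every point of $C$ has distance at least $|\mu|=\dist(y,o)$ from $y$. Thus $o$ is a point of $C$ nearest to $y$. The set $C$ is convex, and nearest points in convex subsets of CAT(0) spaces are unique. Hence $o$ is exposed.
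\end{proof}

\begin{remark}\label{RemRamified}
The proposition fails for ramified groups. Let $E/\Q_\ell$ be a ramified quadratic extension and let $G=\Res_{E/\Q_\ell}\SL_2$. The tree of $\SL_2(\Q_\ell)$ embeds in the tree of $\SL_2(E)$ with each edge subdivided once. Let $\Pi$ be the set of its original vertices, and let $w$ span $\bigwedge^3\mathfrak{sl}_2(\Q_\ell)$. The boundedness hypothesis holds. However, the larger tree branches off the smaller one only at midpoints of edges, so every vertex outside $\Pi$ has two nearest points in $\Pi$. Kamber and Kaufman \cite{KK22} use this configuration to construct sets without unique neighbors in Ramanujan graphs.
\end{remark}

\subsection{Stabilizers and monodromy}\label{S2-stabilizers}

We use three known results.

\begin{itemize}
\item \emph{Semisimplicity of monodromy.} Let $Y$ be a smooth connected variety over $k$. The Zariski closure of the geometric monodromy group has semisimple identity component, both for a polarizable integral variation of Hodge structure on $Y$ when $k=\C$ \cite[\S5]{And92}, and for the $\ell$-adic Tate module of an abelian scheme over $Y$ when $k=\bar\F_p$ \cite[1.3.9, 3.4.13]{Del80}.

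\item \emph{Open subgroups.} If $G_1$ is split, simply connected and almost simple over $\Q_\ell$, then every proper open subgroup of $G_1(\Q_\ell)$ is bounded. This is a theorem of Tits; see \cite{Pra82}.

\item \emph{Density of Hecke orbits.} Let $z\in\tX(k)$, and assume in cases (S) and (H) that $z$ is ordinary. Then $\pr(zG(\Q_\ell))$ is Zariski dense in $X$. In case (C), this follows from \eqref{tower}, since $\Delta$ is dense in $G(\R)$ by strong approximation. In cases (S) and (H), it is Chai's theorem on $\ell$-power Hecke orbits \cite{Cha95}; see also \cite[\S9]{CO09}. (An orbit under the similitude group is covered by the images of a $G(\Q_\ell)$-orbit under finitely many finite correspondences, so the two versions of the theorem are equivalent.)
\end{itemize}

\begin{proposition}\label{PropStabilizer}
Let $x$ be a point of $X$ other than the generic point. In cases \textup{(S)} and \textup{(H)}, assume that $x$ is ordinary. Let $\tx\in\tX$ lie above $x$, and let $S\subset G(\Q_\ell)$ be its stabilizer. Then for some $d$ there is a vector $w\in\bigwedge^d\fg$ that is not fixed by $G$ and whose $S$-orbit is bounded.
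\end{proposition}

\begin{proof}
If $\fh\subset\fg$ is a subspace of dimension $d$ that is not an ideal, then a generator of $\bigwedge^d\fh$ is not fixed by $G$. We will use this twice.

\smallskip
\emph{Closed points in case \textup{(C)}.} After conjugating $S$, we may assume that $\tx$ is represented in \eqref{tower} by $(\tau,1)$. Then $S$ is the stabilizer of $\tau$ in $\Delta$. If $S$ is finite, any nonzero $w\in\fg$ will do.

Otherwise, let $H\subset G$ be the Zariski closure of $S$, a $\Q$-subgroup of positive dimension. The stabilizer of $\tau$ in $G(\R)$ is compact, hence real algebraic, so it contains $H(\R)$. Therefore $H\ne G$, and $\Lie H$ is not an ideal, because $G$ is almost simple over $\Q$. The compact group $H(\R)$ acts on the top exterior power of $\Lie H_\R$ by signs. Take $w$ to be a rational generator of this line.

\smallskip
\emph{Closed points in cases \textup{(S)} and \textup{(H)}.} Let $A$ be the abelian variety at $x$. Choose a finite field $\F_q$ over which $A$, its polarization and all its endomorphisms are defined, and let $\pi$ be the Frobenius endomorphism. The elements of $S$ are induced by self-quasi-isogenies of $A$, so they commute with $\pi$. The element $w=\pi-q\pi^{-1}$ is skew for the polarization, and it is $F$-linear in case (H). Thus $w\in\fg$. It is nonzero, since $\pi^2=q$ would make $A$ supersingular. It is fixed by $S$, and it is not fixed by $G$ because $\fg$ is semisimple.

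\smallskip
\emph{Points of positive dimension.} Let $Y\subset X_k$ be the closure of $x$, and let $Y^\circ$ be its smooth locus. The group $M=S\cap K$ is the decomposition group of $\tx$, so it is the image of $\pi_1(Y^\circ)$ in $K$. Let $\fh\subset\fg$ be the Lie algebra of the Zariski closure of $M$. It is semisimple by the first result quoted above, applied in case (C) to the adjoint variation of Hodge structure.

For $s\in S$, the groups $M$ and $sMs^{-1}=S\cap sKs^{-1}$ are commensurable. Hence $S$ normalizes $\fh$. There are three possibilities.

\smallskip
(1) \emph{$\fh$ is not an ideal.} The group $S$ preserves the Killing form of $\fh$, which is nondegenerate. So $S$ acts on the top exterior power of $\fh$ by signs, and we take $w$ to be a generator of this line.

\smallskip
(2) \emph{$\fh$ is an ideal different from $\fg$.} We show that this cannot happen.

In case (C), $M$ is the closure of the image of the topological fundamental group of $Y^\circ$ in $\Gamma$. So $\fh$ is defined over $\Q$, and therefore $\fh=0$. The map $Y^\circ\to X$ then lifts to $\cD$ on a finite \'etale cover of $Y^\circ$. But $\cD$ is a bounded domain, and bounded holomorphic functions on a smooth connected algebraic variety are constant. This contradicts $\dim Y>0$.

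In cases (S) and (H), $M$ has finite image in some almost simple factor of $G_{\Q_\ell}$. Let $A$ be the abelian variety at $x$. Over some finite extension $E$ of $k(Y)$, all points of $A[\ell^\infty]$ are rational in case (S). In case (H), the same holds for $A[\fl^\infty]$ for some prime $\fl\mid\ell$ of $F$.

Let $B$ be the $E/k$-trace of $A$. The natural map $B_E\to A$ has finite kernel, and $A(E)/B(k)$ is finitely generated by the Lang--N\'eron theorem \cite{Con06}. The divisible group just described therefore lies in the image of $B(k)$. In case (S), it follows that $B_E\to A$ is an isogeny. In case (H), the field $F$ acts on $B$ up to isogeny, so $V_\ell B$ is free over $F\otimes\Q_\ell$. Its $\fl$-component has dimension $2$, and again $B_E\to A$ is an isogeny.

In particular, $B$ is ordinary. Over $\bar E$, the kernel of the isogeny is thus the product of an \'etale group and a group of multiplicative type. Such subgroups of $B_{\bar E}$ are defined over $k$. So $A_{\bar E}$ descends to $k$. Its polarization, endomorphisms and level structure descend too, because $k$ is algebraically closed. Hence $x$ is a closed point, a contradiction.

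\smallskip
(3) \emph{$\fh=\fg$.} Write $G_{\Q_\ell}=\prod_iG_i$, with each $G_i$ split and almost simple. The Lie algebra of the compact $\ell$-adic group $M$ is an ideal of $\fg$, because $M$ is Zariski dense. It projects nontrivially to every factor, because $M$ has infinite image in each. So $M$, and with it $S$, is open in $G(\Q_\ell)$.

If $S$ has bounded image in some $G_i(\Q_\ell)$, take any nonzero $w\in\Lie G_i$. Suppose that it does not. By the theorem of Tits, $S$ then surjects onto each $G_i(\Q_\ell)$. Hence $S\cap G_i(\Q_\ell)$ is open and normal in $G_i(\Q_\ell)$. Conjugating by $T(\Q_\ell)$ shows that it contains every root subgroup of $G_i$, so it equals $G_i(\Q_\ell)$. Therefore $S=G(\Q_\ell)$.

Now the closure of $\tx$ is stable under $G(\Q_\ell)$, and it maps onto $Y$. So $Y$ contains the Hecke orbit of each of its closed points. In cases (S) and (H), some of these points are ordinary. The density of Hecke orbits gives $Y=X_k$, contrary to the choice of $x$.
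\end{proof}

\subsection{Finite polar sets}\label{S2-proofs}

\begin{proposition}\label{PropMain}
Let $P$ be a finite polar set that does not contain the generic point of $X$. Then $P$ is empty in case \textup{(C)}, and $P\subset Z$ in cases \textup{(S)} and \textup{(H)}.
\end{proposition}

\begin{proof}
Suppose that $x\in P$, and that $x$ is ordinary in cases (S) and (H). Let $\tx$, $S$ and $w$ be as in Proposition \ref{PropStabilizer}, and put
\[
\Pi=\{aK\in G(\Q_\ell)/K:\pr(\tx a)\in P\}.
\]
This set contains the trivial coset. The fibers of $\pr$ are the $K$-orbits, so $\pr(\tx a)=\pr(\tx a')$ exactly when $a'\in SaK$. As $P$ is finite, $\Pi$ is a finite union of $S$-orbits. Hence $\{a^{-1}w:aK\in\Pi\}$ is bounded.

By Proposition \ref{PropExposed}, there is a coset $yK\notin\Pi$ that has a unique nearest point $yaK$ in $\Pi$. As $bK$ runs over the cosets in $KaK$, the vertices $ybK$ are distinct, and they all have the same distance from $yK$. So exactly one of them lies in $\Pi$. Applying the definition of a polar set with $z=\tx y$ gives $\pr(\tx y)\in P$. This contradicts $yK\notin\Pi$.
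\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCycles}]
Apply Lemma \ref{LemPolar} to the $\Lambda$-span of $\cH\fz$, and then apply Proposition \ref{PropMain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmForms}]
Suppose that $f$ is Hecke-finite. By Lemma \ref{LemPolar} and Proposition \ref{PropMain}, $f$ has no poles in case (C), and no ordinary poles in cases (S) and (H). It is therefore regular on $X$, or on the ordinary locus, respectively.

Conversely, $\M(\cV)$ is finitely generated and $\cH$-stable, which finishes case (C). In the other cases, the Hasse invariant is compatible with prime-to-$p$ quasi-isogenies, so its pullback to $\tX$ is fixed by $G(\Q_\ell)$. The $p^{m-1}$-th powers of its local lifts to $X$ do not depend on the lifts chosen. They glue to a form $\eta\in\M(\cL_0)$, for some automorphic line bundle $\cL_0$, whose pullback is again fixed by $G(\Q_\ell)$. The ordinary locus is the set where $\eta$ is invertible. If $f$ is regular there, then $f\in\eta^{-r}\M(\cV\otimes\cL_0^r)$ for some $r$. This module is finitely generated, and it is $\cH$-stable by \eqref{Hecke}.
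\end{proof}

\begin{remark}
We do not claim that the conditions \eqref{ell} are the weakest possible, although Remark \ref{RemRamified} shows that the method needs some condition at $\ell$. In characteristic $p$, we have treated only Siegel and Hilbert varieties because the proof uses the density of ordinary Hecke orbits at a single prime.
\end{remark}

\section{Hecke finiteness and computation}\label{S3}

\subsection{Choosing the denominator}\label{S3-denominator}

\begin{lemma}\label{LemHasse}
In case \textup{(S)}, the divisor of $\Ha$ is prime. No nonzero scalar-valued form on $X_k$ of weight less than $p-1$ vanishes on it.
\end{lemma}

\begin{proof}
The set $Z$ is the closed Newton stratum of the almost ordinary polygon. Since $g\ge2$, this polygon is not supersingular. Chai and Oort \cite{CO11} proved that every non-supersingular Newton stratum of $X_k$ is irreducible. So $\dv(\Ha)=eZ$ for some $e\ge1$.

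Restrict $\Ha$ to the family $E\times B$, where $B$ is a fixed ordinary abelian variety and $E$ is the universal elliptic curve of level $n$. The result is a nonzero multiple of the Hasse invariant of $E$, which has simple zeros by Igusa's theorem. Hence $e=1$.

If a nonzero form of weight less than $p-1$ vanished on $Z$, then dividing by $\Ha$ would give a nonzero holomorphic form $\psi$ of some weight $-j<0$. Multiplication by $\psi^r$ would embed the forms of weight $rj$ in $H^0(X_k,\mathcal O)=k$ for every $r\ge1$. This is impossible, since $\omega$ is ample on the minimal compactification \cite[Ch.~V]{FC90}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDivision}]
The module $\M(\cV)$ is $\cH$-stable and lies in $\varphi^{-1}\M(\cV\otimes\cL)$. So it lies in $V_\varphi(\cV)$. Conversely, $V_\varphi(\cV)$ is finitely generated, so each $f\in V_\varphi(\cV)$ is Hecke-finite. Theorem \ref{ThmForms}.a now gives (i.).

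In cases (S) and (H), Theorem \ref{ThmForms}.b shows that the poles of $f$ are generic points of components of $Z$. Under (ii.), $\varphi$ is a unit at these points, so $f$ has no poles. By Lemma \ref{LemHasse}, condition (iii.) implies (ii.).

For the last claim, Lemma \ref{LemHasse} shows that $\varphi$ vanishes to order exactly $e$ along $Z$. So $\Ha^ef$ has no poles. In the other direction, $\Ha^{-e}\M(\cV\otimes\omega^{e(p-1)})$ is $\cH$-stable and lies in $\varphi^{-1}\M(\cV\otimes\cL)$.
\end{proof}

\begin{example}\label{ExTheta}
Suppose that $4\mid n$ in case (S), so that $p$ is odd. Let
\[
\theta(\tau)=\sum_{v\in\Z^g}\exp(\pi i\,{}^tv\tau v).
\]
Then $\theta^2$ is a Siegel modular form of weight $1$ and level $4$ \cite{Igu64}. Its Fourier coefficients are integers and its constant term is $1$. By the $q$-expansion principle \cite[Ch.~V]{FC90}, it defines a form over $R$ that is nonzero modulo $p$. Since $1<p-1$, condition (iii.) holds for every power of $\theta^2$. Thus
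\[
\M(\cV)=V_{\theta^{2j}}(\cV)
\]
for all $\cV$, all $j,m\ge1$ and all $p\nmid n\ell$.
\end{example}

\subsection{Extracting the stable submodule}\label{S3-procedure}

Once $\M(\cV\otimes\cL)$ is known, the module $V_\varphi(\cV)$ is found by the iteration used for modular curves in \cite{Sch15}. By the Satake isomorphism, $\cH\otimes\Z[1/\ell]$ is a finitely generated algebra. Choose generators $T_{a_1},\dots,T_{a_s}$, and set
\[
V_0=\varphi^{-1}\M(\cV\otimes\cL),\qquad
V_{i+1}=\{f\in V_i: T_{a_1}f,\dots,T_{a_s}f\in V_i\}.
\]
The module $V_0$ has finite length. So the chain becomes constant after at most that many steps, and its final value is $V_\varphi(\cV)$.

Each step involves only holomorphic forms. For a meromorphic section $\psi$ of an automorphic line bundle, define the multiplicative Hecke operator $Q_a$ by
\begin{equation}\label{mult}
\pr^*(Q_a\psi)=\prod_{bK\subset KaK}b^*\pr^*\psi .
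\end{equation}
For $f,f'\in V_0$, the form $\varphi\cdot Q_a\varphi\cdot(T_af-f')$ is holomorphic. It vanishes exactly when $T_af=f'$, and its weight does not depend on $f$ or $f'$. For Siegel and Hilbert forms, the relation $T_af=f'$ is therefore a finite system of linear conditions on Fourier coefficients. Under any hypothesis of Theorem \ref{ThmDivision}, the output is exactly $\M(\cV)$, and it needs no further verification.

\begin{example}
Let $\Phi$ and $\varphi\ne0$ be complex paramodular forms of level $N$ and weights $j+2$ and $j$. Let $\ell\ge7$ be a prime not dividing $N$. Suppose that $\Phi/\varphi$ is an eigenvector of the two classical operators $T(\ell)$ and $T_1(\ell^2)$. By Theorem \ref{ThmForms}.a and Remark \ref{RemLevel}, $\Phi/\varphi$ is a holomorphic paramodular form of weight $2$.
\end{example}

\begin{example}
Let $F\ne\Q$ be totally real, and let $\ell$ be an odd prime that splits completely in $F$ and is prime to the level. Let $f$ be a quotient of complex Hilbert modular forms over $F$ with nebentypus. If $f$ is an eigenvector of $T_\fl$ for every $\fl\mid\ell$, then $f$ is holomorphic. This holds in all weights, including partial weight one.
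\end{example}

\section{Multiplicative eigenforms}\label{S4}

The operators \eqref{mult} are the ones that appear in the characterization of Borcherds products by Heim and Murase \cite{HM15}. Assume that $R=k$. Call a nonzero meromorphic section $\psi$ of an automorphic line bundle a \emph{multiplicative eigenform} if every $Q_a\psi$ is a constant multiple of a power of $\psi$. The discriminant $\Delta(\tau)$ has this property on the modular curve. In higher dimension, Theorem \ref{ThmCycles} determines the possible divisors of such forms.

\begin{corollary}
Let $\psi$ be a nonzero meromorphic section of an automorphic line bundle. Suppose that the divisors of the forms $Q_a\psi$, for $a\in G(\Q_\ell)$, generate a finitely generated group. This holds, for instance, if $\psi$ is a multiplicative eigenform.
\begin{itemize}
\item[a.] In case \textup{(C)}, $\psi$ has neither zeros nor poles.
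\item[b.] In case \textup{(H)}, $\psi$ is invertible on the ordinary locus.
\item[c.] In case \textup{(S)}, $\psi=c\,\Ha^e$ for some $c\in k^\times$ and $e\in\Z$.
\end{itemize}
In particular, the multiplicative Siegel eigenforms of genus $g\ge2$ in characteristic $p$ are exactly the nonzero constant multiples of powers of the Hasse invariant.
\end{corollary}

\begin{proof}
Comparing \eqref{HeckeCycles} with \eqref{mult} gives $\dv(Q_a\psi)=T_a\dv(\psi)$. Theorem \ref{ThmCycles} with $\Lambda=\Z$ then proves (a.) and (b.).

In case (S), the same theorem and Lemma \ref{LemHasse} give $\dv(\psi)=e\dv(\Ha)$ for some $e\in\Z$. So $\psi/\Ha^e$ and its inverse are both holomorphic. We saw in the proof of Lemma \ref{LemHasse} that there are no nonzero holomorphic forms of negative weight. Hence $\psi/\Ha^e$ has weight $0$, and it is constant.

Conversely, $\Ha$ is a multiplicative eigenform, because its pullback to $\tX$ is fixed by $G(\Q_\ell)$.
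\end{proof}

\begin{thebibliography}{BCGP21}

\bibitem[And92]{And92} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[BB66]{BB66} W. L. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem[BCGP21]{BCGP21} G. Boxer, F. Calegari, T. Gee and V. Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. IH\'ES \textbf{134} (2021), 153--501.

\bibitem[BT72]{BT72} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BK14]{BK14} A. Brumer and K. Kramer, \emph{Paramodular abelian varieties of odd conductor}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2463--2516.

\bibitem[Cha95]{Cha95} C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. \textbf{121} (1995), 439--479.

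\bibitem[Cha05]{Cha05} C.-L. Chai, \emph{Monodromy of Hecke-invariant subvarieties}, Pure Appl. Math. Q. \textbf{1} (2005), 291--303.

\bibitem[CO09]{CO09} C.-L. Chai and F. Oort, \emph{Moduli of abelian varieties and $p$-divisible groups}, in Arithmetic Geometry, Clay Math. Proc. \textbf{8} (2009), 441--536.

\bibitem[CO11]{CO11} C.-L. Chai and F. Oort, \emph{Monodromy and irreducibility of leaves}, Ann. of Math. \textbf{173} (2011), 1359--1396.

\bibitem[Con06]{Con06} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. \textbf{52} (2006), 37--108.

\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[EY03]{EY03} B. Edixhoven and A. Yafaev, \emph{Subvarieties of Shimura varieties}, Ann. of Math. \textbf{157} (2003), 621--645.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.

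\bibitem[GPY20]{GPY20} V. Gritsenko, C. Poor and D. S. Yuen, \emph{Antisymmetric paramodular forms of weights $2$ and $3$}, Int. Math. Res. Not. (2020).

\bibitem[HM15]{HM15} B. Heim and A. Murase, \emph{A characterization of holomorphic Borcherds lifts by symmetries}, Int. Math. Res. Not. (2015).

\bibitem[Igu64]{Igu64} J. Igusa, \emph{On the graded ring of theta-constants}, Amer. J. Math. \textbf{86} (1964), 219--246.

\bibitem[KK22]{KK22} A. Kamber and T. Kaufman, \emph{Combinatorics via closed orbits: number theoretic Ramanujan graphs are not unique neighbor expanders}, Proc. 54th ACM Symposium on Theory of Computing (2022).

\bibitem[Kem78]{Kem78} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[Lan16]{Lan16} K.-W. Lan, \emph{Higher Koecher's principle}, Math. Res. Lett. \textbf{23} (2016), 163--199.

\bibitem[MS15]{MS15} R. Moy and J. Specter, \emph{There exist non-CM Hilbert modular forms of partial weight $1$}, Int. Math. Res. Not. (2015).

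\bibitem[PY15]{PY15} C. Poor and D. S. Yuen, \emph{Paramodular cusp forms}, Math. Comp. \textbf{84} (2015), 1401--1438.

\bibitem[Pra82]{Pra82} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982), 197--202.

\bibitem[Sch15]{Sch15} G. J. Schaeffer, \emph{Hecke stability and weight $1$ modular forms}, Math. Z. \textbf{281} (2015), 159--191.

\end{thebibliography}

\end{document}
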